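\documentclass[aps,prd,a4paper,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Exact constant-roll inflation with a charged complex scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a complex inflaton whose amplitude obeys $\ddot\varphi=-(3+\alpha)H\dot\varphi$, keeping its conserved charge to all orders. The late-time behaviour of the exact background is classified for every $\alpha$ and every charge, and a sharp bound on the dilution of the rotational energy is obtained. The power-law solution proposed earlier is found to belong only to $\alpha=0$, where we give its exact form. It is violently unstable, as is every inflating solution that keeps spinning, apart from a marginal case with a $k^3$ spectrum. We then find a viable charged branch. At leading order in the square root of the tensor-to-scalar ratio, constant roll is a global attractor on this branch, and the scalar spectrum is the real-field spectrum times an explicit product over the levels of an anharmonic oscillator. The charge produces a $k^3$ cutoff on large scales, and current data select $\alpha\simeq-3.013$.
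\end{abstract}

\maketitle

\section{Introduction}

An early stage of accelerated expansion accounts for the flatness and homogeneity of the universe, and its quantum fluctuations provide the anisotropies of the cosmic microwave background (CMB) \cite{Starobinsky,Guth,Linde}. The scalar spectral index is now known to a few parts in a thousand \cite{Planck,ACT}, and the tensor-to-scalar ratio satisfies $r<0.036$ \cite{BK}. At this precision it is useful to have models that can be solved without the slow-roll approximation. Constant-roll inflation is defined by
\begin{equation}
\ddot\varphi=-(3+\alpha)H\dot\varphi,
\label{cr}
\end{equation}
with constant $\alpha$ \cite{MMS,MSY}. For a real field its backgrounds are known exactly, and a hilltop branch with $\alpha$ slightly below $-3$ agrees with the data \cite{MSY,MS}.

Two-field versions were constructed in Refs.~\cite{Micu,Guerrero}, and a complex field was treated in Ref.~\cite{MAS}. The exact solutions of Refs.~\cite{Micu,MAS} keep the ratio of the two velocities fixed by means of a potential that depends on both fields, so they carry no conserved charge. Herrera, Shokri and Sadeghi \cite{HSS} considered instead a $U(1)$-symmetric potential and imposed Eq.~(\ref{cr}) on the amplitude. From a truncated expansion they obtained a power-law potential, $\alpha\simeq-2.989$ and $r\sim10^{-78}$. They could not constrain the charge, and they left open how the field reaches the constant-roll trajectory.

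Rotating scalars have also been studied in other settings. A spinning field with negative pressure is known to suffer a gradient instability \cite{BCK,Kasuya,JK}. Sustained rotation on a curved field space gives hyperinflation \cite{Brown}, which has recently been embedded in an effective theory of rolling and rotating fields \cite{BBS}. For a rotating spectator with a quartic potential, Ref.~\cite{CT} found blue isocurvature spectra and a $k^3$ spectrum for the radial mode.

Our aim is to solve the problem posed in Ref.~\cite{HSS} without expanding in the charge. Section~\ref{sec2} collects the field equations. Section~\ref{sec3} gives the exact background, the dilution bound (\ref{bound}), the classification of solutions and the viable branch. Section~\ref{sec4} proves the instability of the spinning solutions, derives the spectrum (\ref{main}) and compares it with the CMB. Section~\ref{sec5} contains our conclusions. Units are such that $c=\hbar=8\pi G=1$.

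\section{Cosmology with a Charged Complex Field}\label{sec2}

We consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12g^{\mu\nu}\partial_\mu\Psi^*\partial_\nu\Psi-V(|\Psi|)\right],\qquad \Psi=\varphi e^{i\theta},\quad \varphi>0.
\end{equation}
In a spatially flat universe it gives
\begin{equation}
3H^2=\tfrac12(\dot\varphi^2+\varphi^2\dot\theta^2)+V,\qquad -2\dot H=\dot\varphi^2+\varphi^2\dot\theta^2,
\label{fr}
\end{equation}
\begin{equation}
\ddot\varphi+3H\dot\varphi+V'=\varphi\dot\theta^2,\qquad a^3\varphi^2\dot\theta=Q.
\label{kg}
\end{equation}
A prime denotes $d/d\varphi$, and we take the conserved charge $Q$ to be positive.

Equations (\ref{fr}) imply $V=3H^2+\dot H$. Conversely, suppose that $\dot\varphi\ne0$ and that the second equations in (\ref{fr}) and (\ref{kg}) hold. Then $V=3H^2+\dot H$ defines a function of $\varphi$ for which the first Friedmann equation holds, and the time derivative of that equation is the equation for the amplitude. The potential can therefore be reconstructed afterwards.

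We use $N=\ln a$ as time, with a subscript $N$ for derivatives, and define
\begin{equation}
s=-\frac{\dot\varphi}{H\varphi},\qquad \Omega=\frac{\dot\theta}{H},\qquad \epsilon=-\frac{\dot H}{H^2}=\frac{\varphi^2}{2}(s^2+\Omega^2).
\end{equation}
The motion is called inward if $s>0$ and outward if $s<0$. The rotational energy density is $\rho_\theta=Q^2/(2\varphi^2a^6)$.

\section{Exact Complex Constant-Roll Inflation}\label{sec3}

Let $\lambda=3+\alpha$. Condition (\ref{cr}) integrates to $\dot\varphi=va^{-\lambda}$. The constant $v$ cannot vanish in an expanding universe, since Eq.~(\ref{kg}) would then make $V'=Q^2/(\varphi^3a^6)$ vary at fixed $\varphi$. The whole background is thus described by
\begin{equation}
(H^2)_N=-v^2e^{-2\lambda N}-\frac{Q^2e^{-6N}}{\varphi^2},\qquad \varphi_N=\frac{ve^{-\lambda N}}{H}.
\label{sys}
\end{equation}
It follows that
\begin{equation}
s_N=s(\epsilon+s-\lambda),\qquad \Omega_N=\Omega(\epsilon+2s-3),\qquad \varphi\Omega=\frac{Q}{|v|}\,|s|\,e^{(\lambda-3)N}.
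\label{flow}
\end{equation}

For $\lambda\neq0$ the scale factor can be eliminated. Regard $u=|\dot\varphi|$ as a function of $\varphi$. Equation (\ref{cr}) reads $u'=-\mathrm{sgn}(v)\lambda H$, so $u''=-\lambda\dot H/u$. Using $a^{-6}=(u/|v|)^{6/\lambda}$ we find
\begin{equation}
u''=\frac\lambda2\left(u+\frac{q^2}{\varphi^2}\,u^{6/\lambda-1}\right),\qquad
V=\frac{3u'^2}{\lambda^2}-\frac{u^2}{2}-\frac{q^2u^{6/\lambda}}{2\varphi^2},
\label{master}
\end{equation}
where $q^2=Q^2|v|^{-6/\lambda}$. Every positive solution of this equation with $u'\neq0$ gives an exact constant-roll model, and every model with $\lambda\ne0$ arises in this way. For $q=0$ one recovers the hyperbolic and trigonometric solutions of Ref.~\cite{MSY}.

For $\alpha=0$ the equation is linear, and its general solution is
\begin{equation}
u=\sqrt\varphi\left[A\,I_\mu\big(\sqrt{3/2}\,\varphi\big)+B\,K_\mu\big(\sqrt{3/2}\,\varphi\big)\right],\qquad \mu^2=\frac14+\frac32q^2.
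\label{bessel}
\end{equation}
Here $s=3u/(\varphi u')$ and $\epsilon=3uu''/u'^2$. For $B=0$ and $\varphi\to0$ this gives
\begin{equation}
H\propto\varphi^{\mu-1/2},\qquad V\propto\varphi^{2\mu-1},\qquad \epsilon\to\epsilon_\infty=3\,\frac{2\mu-1}{2\mu+1},\qquad s\to3-\epsilon_\infty,
\label{pl}
\end{equation}
which inflates if $q^2<1/2$.

We can now identify the solution of Ref.~\cite{HSS}. It has $\varphi\propto t^{1/\beta}$ and $H=2/[(3+\alpha)t]$, with $\beta=(3+\alpha)/(\alpha-3)$, so that
\begin{equation}
\frac{\ddot\varphi}{H\dot\varphi}=\frac{3+\alpha}{2}\left(\frac1\beta-1\right)=-3
\end{equation}
whatever the value of $\alpha$. Hence it does not satisfy Eq.~(\ref{cr}) for $\alpha\ne0$. The reason is that a term proportional to $\varphi^2\dot\theta^2H''/H'$, dropped in the expansion, is of the same order as those kept. The solution is the limit (\ref{pl}) with $\mu-1/2=-\beta$. Its exponent is fixed by the charge, and its roll parameter is zero.

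We next ask how long rotation can remain important. Suppose that the universe expands from $N_1$ to $N_1+n$, and let
\begin{equation}
F(x)=\frac{1-e^{-\lambda x}}{\lambda},
\end{equation}
with $F(x)=x$ for $\lambda=0$. As a function of $F(N-N_1)$, the amplitude has slope $ve^{-\lambda N_1}/H$. Since $H$ decreases, this function is concave for inward motion. It lies below its initial tangent and above its chord, and it is still positive at $N_1+n$. Therefore $0<1-s(N_1)F(n)$ and $\varphi(N_1+x)\ge\varphi(N_1)[1-F(x)/F(n)]$, that is,
\begin{equation}
s(N_1)<\frac1{F(n)},\qquad
\frac{\rho_\theta(N_1+x)}{\rho_\theta(N_1)}\le\frac{e^{-6x}}{[1-F(x)/F(n)]^2},\qquad 0\le x<n.
\label{bound}
\end{equation}
For outward motion both inequalities hold trivially. Neither can be improved. Indeed, the rescaling $(\varphi,v,Q)\to(\eta\varphi,\eta v,\eta^2Q)$ only multiplies $(H^2)_N$ by $\eta^2$. As $\eta\to0$ the amplitude becomes linear in $F$, and taking $s(N_1)F(n)$ close to one approaches equality in both.

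By Eq.~(\ref{flow}), the logarithmic derivative of $\rho_\theta/H^2$ is $2(\epsilon+s-3)$. If this ratio fails to decrease at even one instant of inflation, then $s>2$ at that instant. For $\lambda<2$ the expansion must then stop within $\lambda^{-1}\ln[2/(2-\lambda)]$ $e$-folds. In particular, a true constant-roll solution with $\alpha=-2.989$ and the value $s\simeq2.99$ of the power law in Ref.~\cite{HSS} expands for less than $0.34$ further $e$-folds.

We now classify the possible futures of an expanding solution. Suppose first that $N$ stays bounded. Then $\dot H$ is bounded away from zero, so the expansion lasts for a finite time, up to some $t_+$, and $\dot\varphi$ is bounded. If $\varphi$ tended to zero, we would have $\varphi\le C(t_+-t)$, and the divergence of $\int dt/\varphi^2$ would make $H$ negative. Hence $\varphi(t_+)>0$ and $H(t_+)=0$.

Suppose instead that $N\to\infty$. Then $H$ decreases to a limit $H_\infty\ge0$. Integrability of Eq.~(\ref{sys}) requires $\lambda>0$ and gives
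\begin{equation}
H^2=H_\infty^2+\frac{v^2}{2\lambda}e^{-2\lambda N}+Q^2\int_N^\infty\frac{e^{-6\tilde N}}{\varphi^2(\tilde N)}\,d\tilde N.
\label{int}
\end{equation}
If $H_\infty>0$, the amplitude has a limit $\varphi_\infty\geq0$, with $\varphi-\varphi_\infty\sim-ve^{-\lambda N}/(\lambda H_\infty)$. When $\varphi_\infty=0$, the integral converges only for $\lambda<3$.

If $H_\infty=0$, Eq.~(\ref{int}) implies $|\varphi_N|\le\sqrt{2\lambda}$, and there are three cases.

For $\lambda<3$, assume that the motion is inward. Letting $n\to\infty$ in (\ref{bound}) gives $s\le\lambda$, so $\varphi(\tilde N)\ge\varphi(N)e^{-\lambda(\tilde N-N)}$. Equation (\ref{int}) then yields
\begin{equation}
1\le\frac{s^2\varphi^2}{2\lambda}+\frac{\varphi^2\Omega^2}{6-2\lambda}.
\end{equation}
The last term tends to zero by Eq.~(\ref{flow}). Thus $\varphi_N\to-\sqrt{2\lambda}$, which contradicts $\varphi>0$. The motion is therefore outward, the integral in (\ref{int}) is $O(e^{-6N})$, and $H\sim|v|e^{-\lambda N}/\sqrt{2\lambda}$.

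For $\lambda=3$, both $u$ and $u'$ tend to zero. This cannot happen at a regular point of the linear equation (\ref{master}). Hence either $\varphi\to0$ and $B=0$, or $\varphi\to\infty$ and $A=0$.

For $\lambda>3$, in either direction of motion we have $\varphi(\tilde N)\le C\varphi(N)$ for $N\le\tilde N\le N+1$. Equation (\ref{int}) gives $H\varphi\ge C_1e^{-3N}$ with $C_1>0$, so $|s|=O(e^{(3-\lambda)N})$ is integrable. The amplitude has a finite positive limit, and $H\sim Qe^{-3N}/(\sqrt6\,\varphi_\infty)$.

Consequently, every charged solution belongs to exactly one of the following classes.
\begin{itemize}
\item[(a)] The expansion halts at a finite time, with $\varphi>0$. This is the only possibility for $\lambda\le0$.
\item[(b)] $\lambda>0$, $H\to H_\infty>0$ and $\varphi\to\varphi_\infty>0$, with $\epsilon,s,\Omega\to0$.
\item[(c)] $0<\lambda<3$, $H\to H_\infty>0$ and $\varphi\propto a^{-\lambda}$, with $\epsilon\to0$, $s\to\lambda$ and $\Omega\propto a^{2\lambda-3}$.
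\item[(d)] $0<\lambda<3$, $H\to0$ and $\varphi\to\infty$, with $\epsilon\to\lambda$ and $\Omega\to0$.
\item[(e)] $\lambda=3$ and $H\to0$. This is Eq.~(\ref{bessel}) with $B=0$, or with $A=0$, in which case $\epsilon\to3$.
\item[(f)] $\lambda>3$, $H\to0$ and $\varphi\to\varphi_\infty>0$, with $\epsilon\to3$.
\end{itemize}
All the classes occur. Class (a) follows from (\ref{bound}) whenever $s>\max(\lambda,0)$, and class (e) is explicit. For the others, write $H$ as its stated asymptotic form times a function $h$ with values in $[1/2,2]$ on $N\ge N_1$. Obtain $\varphi$ from Eq.~(\ref{sys}), integrating from $N_1$ in class (d) and from infinity otherwise, and obtain a new $h$ from Eq.~(\ref{int}). In the supremum norm this map has Lipschitz constant $O(e^{-6N_1})$ in class (b), $O(e^{(2\lambda-6)N_1})$ in classes (c) and (d), and $O(e^{(3-\lambda)N_1})$ in class (f). For large $N_1$ it is a contraction of this set of functions, and its fixed point is the required solution.

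We turn to the branch that will be compared with the data, for which the motion is inward and $s$ is small. For $\lambda\le0$ the smallness of $s$ is forced by (\ref{bound}), which gives $s<1/n$ when $n$ $e$-folds remain. Define
\begin{equation}
m^2=\frac{6\Omega^2}{s},\qquad (\ln m^2)_N=-2p+\epsilon+3s,\qquad p=3-\frac\lambda2.
\label{mass}
\end{equation}
Let $N_0$ be the time at which $m=1$, and let $\varphi_0$, $s_0$ and $M$ be the values of $\varphi$, $s$ and $H$ at that time. These are free initial data. Our expansion parameter is
\begin{equation}
\delta=s_0(1+\varphi_0^2).
\end{equation}
On any fixed interval of $N-N_0$, Eqs.~(\ref{flow}) and (\ref{mass}) show that, as $\delta\to0$,
\begin{equation}
s,\ \Omega^2,\ \epsilon=O(\delta),\qquad \frac HM,\ \frac\varphi{\varphi_0},\ m^2e^{2p(N-N_0)}=1+O(\delta).
\label{limit}
\end{equation}
This is not an expansion in the charge. At $N_0$ the rotational energy exceeds the radial kinetic energy by the large factor $1/(6s_0)$.

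Take $-3<\lambda<0$. At leading order $u=\lambda M(\varphi-\varphi_c)$, where $\varphi_c=\varphi_0(1-s_0/\lambda)$. Integrating the exact relation $V'=(3-\lambda)Hu+q^2u^{6/\lambda}/\varphi^3$ gives
\begin{equation}
V\simeq3M^2+\frac{\lambda(3-\lambda)}{2}M^2(\varphi-\varphi_c)^2+\frac{q^2\,[\lambda M(\varphi-\varphi_c)]^{1+6/\lambda}}{(6+\lambda)M\varphi_0^3},\qquad\varphi<\varphi_c.
\label{pot}
\end{equation}
This is an inverted parabola with a steep wall near its top. The centrifugal force first presses the field against the wall, and the field leaves the wall as the charge is diluted.

At this order the initial conditions need no tuning. Consider any charged solution in the potential (\ref{pot}), and rescale $a$ so that its charge is $Q$. Write $\varphi-\varphi_c=w\,(\bar\varphi-\varphi_c)$, where $\bar\varphi$ is the constant-roll solution and $w>0$. Without linearizing in $w-1$, Eq.~(\ref{kg}) becomes
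\begin{equation}
w_{NN}+(3-2\lambda)w_N+m^2\frac{dU}{dw}=0,\qquad U(w)=\frac\lambda6\int_1^w\big(y^{6/\lambda}-1\big)\,dy,
\label{w}
\end{equation}
with $m^2=e^{-2p(N-N_0)}$. The function $U$ is non-negative and diverges as $w\to0$ and as $w\to\infty$. The quantity $L=w_N^2/2+m^2U$ satisfies
\begin{equation}
L_N=-(3-2\lambda)w_N^2-2p\,m^2U\le-2pL,
\end{equation}
where we used $\lambda<0$. Thus $L/m^2$ cannot increase. It follows that $w$ stays in a compact subset of $(0,\infty)$, that $w_N$ and $w_{NN}$ are $O(a^{-p})$, and that $w$ has a positive limit. Hence
\begin{equation}
\frac{\ddot\varphi}{H\dot\varphi}=\frac{w_{NN}-2\lambda w_N+\lambda^2w}{w_N-\lambda w}=-\lambda+O(a^{-p}).
\end{equation}
Constant roll is a global attractor of the leading-order equation. This answers, for this branch, the question on initial conditions raised in Ref.~\cite{HSS}.

\section{Cosmological Perturbations}\label{sec4}

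In the spatially flat gauge, the Cartesian components of the field perturbation obey \cite{SS,GWBM}
\begin{equation}
\delta\ddot\Psi_I+3H\delta\dot\Psi_I+\frac{k^2}{a^2}\delta\Psi_I+\sum_J\left[V_{IJ}-\frac1{a^3}\frac{d}{dt}\left(\frac{a^3\dot\Psi_I\dot\Psi_J}{H}\right)\right]\delta\Psi_J=0.
\end{equation}
By the background equations, the bracket equals $V_{IJ}+(V_I\dot\Psi_J+\dot\Psi_IV_J)/H+(3-\epsilon)\dot\Psi_I\dot\Psi_J$. In the polar frame $V_{IJ}$ is diagonal, and on a constant-roll solution its entries are
\begin{equation}
\frac{V''}{H^2}=\Big(\frac6s-3\Big)\Omega^2+(3-\lambda)(\lambda+\epsilon),\qquad \frac{V'}{\varphi H^2}=\Omega^2+(3-\lambda)s.
\label{hess}
\end{equation}
Writing $\delta\Psi=e^{i\theta}(X+iY)$ and $K=k/(aH)$, we obtain the exact system
\begin{align}
X_{NN}+(3-\epsilon)X_N-2\Omega Y_N+(K^2+m_X^2)X+(g-2s\Omega)Y&=0,\label{X}\\
Y_{NN}+(3-\epsilon)Y_N+2\Omega X_N+(K^2+m_Y^2)Y+(g+2s\Omega)X&=0,\label{Y}
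\end{align}
where
\begin{align}
m_X^2&=\Big(\frac6s-4\Big)\Omega^2+(3-\lambda)(\lambda+\epsilon)-s\varphi^2\big[2\Omega^2+(3-2\lambda+\epsilon)s\big],\nonumber\\
m_Y^2&=(3-\lambda)s+(3-\epsilon)\varphi^2\Omega^2,\qquad g=\varphi^2\Omega\big[\Omega^2+(\epsilon-\lambda)s\big].
\end{align}
As a check, the adiabatic mode $(X,Y)=(-s\varphi,\varphi\Omega)$ solves both equations at $k=0$. The comoving curvature perturbation is
\begin{equation}
\mathcal R=\frac{\Omega Y-sX}{\varphi(s^2+\Omega^2)}.
\label{R}
\end{equation}

Consider first the solutions that inflate forever and keep spinning, in the sense that $\epsilon\to\epsilon_\infty<1$ and $\Omega\not\to0$. By our classification, these are class (c) with $\lambda\ge3/2$ and the solution (\ref{pl}) with $q^2<1/2$. For $\lambda=3/2$, Eq.~(\ref{hess}) gives both Cartesian components the limiting squared mass $(9/4+\Omega^2)H^2$. Their fluctuations then have the $k^3$ spectrum of a heavy field, up to bounded oscillations.

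In all the remaining cases $\varphi\to0$, $\Omega\to\infty$ and $s\to s_\infty\in(3/2,3)$. Use $\theta$ as time and define $\xi=K/\Omega$. Since $(\ln\xi)_N=2-2s$, the variable $\xi$ eventually decreases to zero. Dividing Eqs.~(\ref{X}) and (\ref{Y}) by $\Omega^2$ gives
\begin{equation}
X_{\theta\theta}-2Y_\theta+\Big(\xi^2-4+\frac6{s_\infty}\Big)X=0,\qquad Y_{\theta\theta}+2X_\theta+\xi^2Y=0,
\end{equation}
up to terms linear in $(X,Y,X_\theta,Y_\theta)$ whose coefficients do not depend on $k$ and tend to zero. For the term $g$ this follows from $g/\Omega^2=O(\varphi\sqrt\epsilon)$. At fixed $\xi$, the characteristic exponents $\gamma$ satisfy
\begin{equation}
\gamma^2=-\xi^2-\frac3{s_\infty}\pm\sqrt{\frac9{s_\infty^2}+4\xi^2}.
\end{equation}
In the band $0<\xi^2<4-6/s_\infty$, one exponent is positive, one is negative and two are imaginary. This is the instability of Refs.~\cite{BCK,Kasuya}, with squared sound speed $1-2s_\infty/3<0$.

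The growth survives the time dependence of the background, as the usual invariant-cone argument shows. Fix a closed interval of $\xi$ inside the band, and let $\gamma_*>0$ be the minimum of the positive exponent on it. The four exponents are distinct, so a change of variables that is smooth in $\xi$ brings the exact equations to the form $Z_\theta=(\Lambda+\mathcal E)Z$. Here $\Lambda$ is diagonal, with the positive exponent first. Modes of large $k$ cross the interval late, when both the omitted coefficients and $\xi_\theta=(2-2s)\xi/\Omega$ are small. Thus $\|\mathcal E\|\le\gamma_*/4$ for all sufficiently large $k$. As long as $G=|Z_1|^2-\sum_{j>1}|Z_j|^2$ is positive,
\begin{equation}
G_\theta\ge2\gamma_*|Z_1|^2-2\|\mathcal E\|\,|Z|^2\ge\big(2\gamma_*-4\|\mathcal E\|\big)|Z_1|^2\ge\gamma_*G.
\end{equation}
The cone $G>0$ is therefore invariant, and $G$ grows by at least $\exp(\gamma_*\int\Omega\,dN)$. The number of $e$-folds in the crossing tends to a positive constant. At the crossing, $\ln k\sim(2s_\infty-2)N$ and $\ln\Omega\sim(\epsilon_\infty+2s_\infty-3)N$. The amplification is thus at least
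\begin{equation}
\exp\big(k^{\sigma+o(1)}\big),\qquad \sigma=\frac{\epsilon_\infty+2s_\infty-3}{2s_\infty-2}>0.
\label{growth}
\end{equation}
For the power law (\ref{pl}) one has $\sigma>3/4$. The growth occurs well inside the Hubble radius, so the estimate $\delta\varphi\simeq H/2\pi$ at horizon crossing does not apply to that solution.

We now compute the spectrum on the inward branch, for $-3<\lambda<3/2$. By Eq.~(\ref{limit}), on any fixed interval around $N_0$,
\begin{equation}
m_X^2=m^2+\lambda(3-\lambda)+O(\delta),\qquad m_Y^2=O(\delta),
\end{equation}
and the mixing coefficients are $O(\delta^{1/2})$. Thus $mH$ is the mass that the rotation induces for the radial mode. For outward motion the same term is tachyonic. The mode that starts along $Y$ acquires an $X$ component of order $\delta^{1/2}$, and the $X$ component of the other mode changes by $O(\delta)$. Since the two modes add in quadrature, the mixing changes the power in $X$ by $O(\delta)$.

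We put both fields in the adiabatic vacuum at an early time, take $\delta\to0$ first, and then send that time to the past. With $\psi=aX$, $x=1/(aM)$ and $k_0=Me^{N_0}$, Eq.~(\ref{X}) becomes
\begin{equation}
\frac{d^2\psi}{dx^2}+\left[k^2+k_0^{2p}x^{2p-2}-\frac{\nu^2-1/4}{x^2}\right]\psi=0,\qquad\nu=\frac32-\lambda.
\label{mode}
\end{equation}
Because $p>2$, the contribution of $k^2$ to the WKB phase converges at infinity. Up to a constant phase, the vacuum mode therefore has the same asymptotic form for all $k$,
\begin{equation}
\psi\sim\big(2k_0^px^{p-1}\big)^{-1/2}\exp\big[i(k_0x)^p/p\big],\qquad x\to\infty.
\label{vac}
\end{equation}

To solve this problem we use a standard result on the radial anharmonic oscillator \cite{Sibuya,BLZ,DDT}. For $p>2$ and $\nu>0$, the equation
\begin{equation}
-\frac{d^2f}{dy^2}+\left[y^{2p-2}+\frac{\nu^2-1/4}{y^2}\right]f=Ef
\label{osc}
\end{equation}
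has a unique solution with $f\sim y^{-(p-1)/2}e^{-y^p/p}$ at infinity in the sector $|\arg y|<3\pi/(2p)$. Near the origin this solution behaves as $D(E)\,y^{1/2-\nu}$, where
\begin{equation}
D(E)=D(0)\prod_{j=0}^\infty\Big(1-\frac E{E_j}\Big).
\label{det}
\end{equation}
The $E_j>0$ are the eigenvalues of (\ref{osc}) on the half-line, with the behaviour $y^{1/2+\nu}$ at the origin.

The substitution $y=e^{-i\pi/(2p)}k_0x$ turns Eq.~(\ref{mode}) into Eq.~(\ref{osc}), with $E=e^{i\pi/p}\kappa^2$ and $\kappa=k/k_0$. The positive $x$ axis lies inside the stated sector, and Eq.~(\ref{vac}) becomes the decaying solution times a factor independent of $k$. Hence
\begin{equation}
\lim_{x\to0}\frac{|\psi_k|^2}{|\psi_{k=0}|^2}=\left|\frac{D(e^{i\pi/p}\kappa^2)}{D(0)}\right|^2.
\end{equation}
The mode with $k=0$ is $\sqrt{\pi x/(4p)}\,H^{(1)}_b\big((k_0x)^p/p\big)$, with $b=\nu/p$. As $x\to0$ it gives
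\begin{equation}
|\psi_{k=0}|^2\sim\frac{x}{4\pi p}\,\Gamma(b)^2(2p)^{2b}(k_0x)^{-2\nu}.
\end{equation}
For a real field the corresponding limit is $|\psi_k|^2\sim x\,\Gamma(\nu)^22^{2\nu}(kx)^{-2\nu}/(4\pi)$.

At late times $X\propto a^{-\lambda}\propto\dot\varphi$, and the mixing coefficients decay as $a^{-3}$. The ratio $\Omega/s$ also decays, by Eq.~(\ref{flow}), so Eq.~(\ref{R}) tends to the constant $HX/\dot\varphi$. We conclude that, at leading order in $\delta$ and to all orders in the charge,
\begin{equation}
\mathcal P_{\mathcal S}(k)=\mathcal P_0(k)\,T(k/k_0),\qquad
T(\kappa)=\frac{(2p)^{2b}\,\Gamma(b)^2}{2^{2\nu}p\,\Gamma(\nu)^2}\,\kappa^{2\nu}\prod_{j=0}^\infty\left(1-2\cos\frac\pi p\;\frac{\kappa^2}{E_j}+\frac{\kappa^4}{E_j^2}\right),
\label{main}
\end{equation}
where
\begin{equation}
\mathcal P_0(k)=\frac{2^{2\nu-1}\Gamma(\nu)^2}{\pi}\left(\frac{H^2}{2\pi\dot\varphi}\right)^2_{k=aH}\propto k^{2\lambda}
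\end{equation}
is the real-field spectrum \cite{MSY}. The charge enters only through $k_0$.

Both ends of this spectrum have closed forms. For $k\ll k_0$ we have $\mathcal P_{\mathcal S}\propto k^{2\lambda+2\nu}=k^3$, for every $\lambda$. The first correction is the factor $1-2\zeta_1\cos(\pi/p)\kappa^2$, where $\zeta_1=\sum_jE_j^{-1}$. This known sum (see Ref.~\cite{Watkins}) is the trace of the Green function of (\ref{osc}) at $E=0$,
\begin{equation}
\zeta_1=\frac1p\int_0^\infty y\,I_b\Big(\frac{y^p}p\Big)K_b\Big(\frac{y^p}p\Big)dy
=p^{2/p-2}\,\frac{\Gamma(1/p)\,\Gamma(b+1/p)\,\Gamma(1/2-1/p)}{4\sqrt\pi\,\Gamma(1+b-1/p)}.
\end{equation}
For $k\gg k_0$, first-order perturbation theory in $k_0^{2p}$, with the vacuum contour tilted into the upper half-plane, gives
\begin{equation}
T-1\simeq\frac\pi2\,\mathrm{Im}\int_0^\infty k_0^{2p}x^{2p-1}\big[H^{(1)}_\nu(kx)\big]^2dx
=-\frac{\sqrt\pi\,\Gamma(p)\,\Gamma(p+\nu)}{2\,\Gamma(p+1/2)\,\Gamma(1+\nu-p)}\,\kappa^{-2p}.
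\end{equation}
The integral is evaluated by setting $x=iy/k$ and using the Mellin transform of $K_\nu^2$.

The data require $|\lambda|\ll1$. In the limit $\lambda\to0$ we have $p=3$ and $\nu=3/2$, and the $E_j$ are the $\ell=1$ levels of the three-dimensional quartic oscillator. The transfer function then has no free parameter,
\begin{equation}
T(\kappa)=\kappa^3\prod_j\left(1-\frac{\kappa^2}{E_j}+\frac{\kappa^4}{E_j^2}\right)\simeq
\begin{cases}
\kappa^3\,(1-0.591\,\kappa^2), & \kappa\ll1,\\[2pt]
1+\dfrac{7}{4\kappa^6}, & \kappa\gg1.
\end{cases}
\label{univ}
\end{equation}
The power rises as $k^3$, overshoots the real-field value and returns to it from above. A large-scale cutoff also results from an initial kinetic stage of a real field \cite{CPKL}. The cutoff found here forms while $\epsilon\ll1$, so at leading order the tensor spectrum $\mathcal P_{\mathcal T}=2H^2/\pi^2$ is not suppressed. For small $|\lambda|$ this gives
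\begin{equation}
r(k)\simeq\frac{8s^2\varphi^2}{T(k/k_0)}.
\end{equation}
In terms of the value of $r$ above the cutoff, our expansion parameter is $\delta\simeq\sqrt{r/8}\,(\varphi_0+1/\varphi_0)$.

For $k\gg k_0$ the charge has been diluted, and the first-order real-field relation $n_s-1=2\lambda-r/4$ applies \cite{SL,MS}. Therefore
\begin{equation}
\alpha=-3-\frac{1-n_s}{2}+\frac r8.
\end{equation}
The combination of ACT, Planck, lensing and DESI data gives $n_s=0.974\pm0.003$ \cite{ACT}. For $r\ll10^{-2}$ this means
\begin{equation}
\alpha=-3.0130\pm0.0015.
\end{equation}
The Planck value $n_s=0.9649\pm0.0042$ \cite{Planck} gives $\alpha=-3.018\pm0.002$. These are the same values as for a real field, and both lie in the range in which the attractor was established. By contrast, $\alpha=-2.989$ and $r<0.036$ would give $n_s>1.01$ on these scales, which is excluded.

The charge is constrained through $k_0$. When a mode $k$ leaves the Hubble radius, Eq.~(\ref{mass}) gives
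\begin{equation}
\frac{\dot\theta^2}{H^2}\simeq\frac{\sqrt{r/8}}{6\varphi}\left(\frac{k_0}{k}\right)^{2p}.
\end{equation}
The absence of a cutoff at a given scale thus bounds the angular speed when that scale crosses the horizon, and a detection of the shape (\ref{univ}) would fix it in terms of $r$ and $\varphi$.

As an example, take $\alpha=-3.013$, $\varphi_0=1$ and $r\simeq10^{-4}$. Then $\delta\simeq7\times10^{-3}$, the scalar amplitude $2.1\times10^{-9}$ gives $M\simeq10^{-6}$, and $\varphi$ falls to about $0.7$ in $60$ $e$-folds. As for a real field \cite{MS}, the potential must be modified beyond that point to end inflation. We assume that this modification respects the $U(1)$ symmetry, so that the frozen fluctuation of the phase does not affect $\mathcal R$.

\section{Conclusions and Remarks}\label{sec5}

We have studied constant roll of the amplitude of a complex inflaton without expanding in its charge. Three results hold with gravity treated exactly. The backgrounds fall into the six classes (a)--(f). The rotational energy obeys the sharp bound (\ref{bound}). Every solution that inflates and spins forever has the instability (\ref{growth}), apart from the heavy-field case $\alpha=-3/2$. The power-law solution of Ref.~\cite{HSS} is one of the unstable solutions and belongs to $\alpha=0$, so the values of $\alpha$ and $r$ derived from it are not predictions of the model.

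The model nevertheless has a viable charged branch, on which the field rolls inward from a wall near a hilltop. At leading order in $\delta$, constant roll is a global attractor on this branch, and the scalar spectrum is given by Eq.~(\ref{main}). The tilt fixes $\alpha\simeq-3.013$, while the charge sets the position of a large-scale cutoff of definite shape.

We have not compared this shape with the low CMB multipoles through a likelihood analysis, nor computed the $O(\delta)$ corrections or the bispectrum. These are the natural next steps for testing whether the inflaton carried a charge.

\end{document}
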